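\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage[hmargin=0.8in,height=8.6in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}

\begin{document}
\title{On the sharp rate of convergence of the fractional Wishart process.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the empirical spectral measure of a fractional Wishart process approaches the fractional dilations of the free Poisson distribution. For every Hurst parameter $H\in(0,1)$ and every limiting aspect ratio, the Kolmogorov distance, maximized over a compact interval of positive times, equals
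\[
\frac1{\pi n}\Big(\gamma\log n-\frac{3}{2\gamma}\log\log n+O\big(\sqrt{\log\log n}\big)\Big),\qquad \gamma=\sqrt{2+1/H},
\]
with probability tending to one. At a single time the same formula holds with $\gamma=\sqrt2$. We also show that the functional limit theorem of Pardo, P\'erez and P\'erez-Abreu holds almost surely and for all $H\in(0,1)$.

\noindent{\small\textbf{Key words and phrases:} Fractional Wishart matrix process, free Poisson distribution, eigenvalue rigidity, logarithmically correlated field, Gaussian integration by parts.}
\end{abstract}
\maketitle

\section{Introduction.}

This paper concerns the speed at which the spectrum of a fractional Wishart process approaches its deterministic limit. To fix the model, let $H\in(0,1)$ and let $B(t)=(b_{ij}(t))$ be a $p\times n$ matrix of independent fractional Brownian motions,
\[
\E\big[b_{ij}(t)b_{ij}(s)\big]=\tfrac12\big(t^{2H}+s^{2H}-|t-s|^{2H}\big).
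\]
Given a deterministic matrix $N(0)$, put $N(t)=N(0)+B(t)$. The scaled fractional Wishart process is $X^{(n)}(t)=n^{-1}N(t)^*N(t)$, and $\mu^{(n)}_t$ denotes the empirical measure of its $n$ eigenvalues. We always assume that $p=p(n)$ and that $p/n$ has a limit in $(0,\infty)$. The free Poisson, or Marchenko--Pastur, distribution \cite{MP} of parameter $c>0$ is
\[
\mu_c(dx)=(1-c)_+\delta_0(dx)+\frac{\sqrt{(x-a)(b-x)}}{2\pi x}\mathbf 1_{(a,b)}(x)\,dx,\qquad a=(1-\sqrt c)^2,\quad b=(1+\sqrt c)^2 .
\]
Its image under $x\mapsto t^{2H}x$ is denoted by $\mu_{c,H}(t)$.

For $H=1/2$, the eigenvalues form the diffusion studied by Bru \cite{Bru}, and the convergence of $(\mu^{(n)}_t)_{t\ge0}$ is due to Cabanal-Duvillard and Guionnet \cite{CG} and to P\'erez-Abreu and Tudor \cite{AT}. For $H\in(1/2,1)$, Pardo, P\'erez and P\'erez-Abreu \cite[Theorem 1]{PPP} proved that if $p/n\to c$ and $\mu^{(n)}_0\to\delta_0$, then $\mu^{(n)}$ converges in law to $\mu_{c,H}$ in $C(\mathbb R_+,\Pr(\mathbb R))$. Song, Yao and Yuan \cite{SYY} extended this to entries solving equations driven by a fractional Brownian motion with $H>1/2$. Their convergence is almost sure for symmetric matrices, but only in law for Wishart matrices. Symmetric matrices with general Gaussian entries were treated by Jaramillo, Pardo and P\'erez \cite{JPP}. These limit theorems come without a rate.

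Sharp rates are known in other models. At a fixed time, the maximal deviation of the eigenvalue counting function was found to first order by Claeys, Fahs, Lambert and Webb \cite{CFLW} for unitary invariant ensembles, by Bourgade, Lopatto and Zeitouni \cite{BLZ} in the bulk of Wigner matrices and $\beta$-ensembles, and by Lu and Yue \cite{LY} for the Laguerre unitary ensemble. Following the work of Bourgade and Falconet \cite{BF} on unitary Brownian motion, Keles \cite{Ke} obtained the first order of the space-time maximum in the bulk of the Hermitian Ornstein--Uhlenbeck process, using its Markov and determinantal structure. A second order term was predicted by Fyodorov, Hiary and Keating \cite{FHK}. It has been established for circular ensembles \cite{PZ,CMN}, and by Augeri and Zeitouni \cite{AZ} for the modulus of the characteristic polynomial of random Jacobi matrices.

Our aim is to find both terms for the fractional Wishart process, over the whole spectrum. Fix $I=[t_1,t_2]$ with $0<t_1\le t_2<\infty$, and set
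\[
D_n=n\sup_{t\in I}\,\sup_{x\in\mathbb R}\Big|\mu^{(n)}_t\big((-\infty,x]\big)-\mu_{p/n,H}(t)\big((-\infty,x]\big)\Big|,\qquad
\kappa=\begin{cases}1+\frac1{2H},&t_1<t_2,\\ 1,&t_1=t_2.\end{cases}
\]
The centering uses $p/n$ because this ratio may approach its limit arbitrarily slowly.

\begin{theorem}\label{main}
Let $H\in(0,1)$ and $N(0)=0$. There is a constant $C$ such that, with probability tending to one as $n\to\infty$,
\[
\Big|\pi D_n-\sqrt{2\kappa}\,\log n+\frac{3}{2\sqrt{2\kappa}}\log\log n\Big|\le C\sqrt{\log\log n}.
\]
\end{theorem}

The Hurst parameter is invisible in the limit law up to a change of time, but it determines the constant in the rate. The reason is that the counting function is logarithmically correlated for the distance $|x-x'|+|t-t'|^{2H}$, for which space-time has dimension $\kappa$. To our knowledge the first term is new for the process, and the second is new even for a single real Wishart matrix. Our estimates also give the following strengthening of \cite[Theorem 1]{PPP}.

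\begin{theorem}\label{as}
Let $H\in(0,1)$, and let the matrices of different sizes be coupled in any way.
\begin{itemize}
\item[(i)] If $N(0)=0$, then $\limsup_n\pi D_n/\log n\le\sqrt{2\kappa+2}$ almost surely.
\item[(ii)] If $p/n\to c$ and $\mu^{(n)}_0\to\delta_0$ weakly, then $\mu^{(n)}\to\mu_{c,H}$ almost surely in $C(\mathbb R_+,\Pr(\mathbb R))$, uniformly on compact intervals.
\end{itemize}
\end{theorem}

The proof uses no stochastic calculus in $t$, and is organized as follows. In Section 2 we derive resolvent estimates by Gaussian integration by parts, under the original law and under exponential tilts of it. The local law adapts the argument of Bourgade, Mody and Pain \cite{BMP}. The Laplace transform is computed by Johansson's method \cite{Jo}, as in \cite{BMP,BLZ}. The two-time estimate, whose Markovian counterparts appear in \cite{BF,Ke}, is a recursive moment bound in the spirit of \cite{LS}. In Section 3 we realize the whole process as the endpoint of a Brownian motion in an auxiliary time. Along characteristics, the smoothed counting function is then a martingale up to small errors. This use of characteristics comes from Huang and Landon \cite{HL}, and was applied to extremes of non-Hermitian matrices by Cipolloni and Landon \cite{CL}. We estimate the maximum of these martingales by the barrier method of Bramson \cite{Br}. Section 4 contains the proofs of the theorems. The main difficulty there is that the last $O(\log\log n)$ scales contribute as much as the second term, and a union bound over all points does not control them. We use the tilted estimates to control them near the high points of the field.

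\section{Resolvent estimates for Wishart matrices.}

\subsection{Matrix calculus and notation.}

Until Section 4.3 we assume $N(0)=0$. Exchanging $p$ and $n$ leaves $D_n$ unchanged, because $B^*B$ and $BB^*$ have the same nonzero eigenvalues. We may therefore assume $p\ge n$. We write $c=p/n$, $\mu=\mu_c$, $F(x)=\mu((-\infty,x])$ and
\[
L=\log n,\qquad \ell=\log L,\qquad \gamma=\sqrt{2\kappa}.
\]
Constants, including those in $\lesssim$ and $\asymp$, may depend on $H$, $I$ and $\sup_n p/n$, and $n$ is always large. We write $\|\cdot\|_q$, $q\ge2$, for the $L^q$ norm under the probability in use. We often use that $\|R\|_q\le A$ forces $|R|\le eA$ outside probability $e^{-q}$. For matrices, $\langle U,U'\rangle=\sum U_{ij}U'_{ij}$ is bilinear and $|U|$ is the Hilbert--Schmidt norm.

A $p\times n$ matrix is \emph{standard} if its entries are independent real standard Gaussian variables. Several standard matrices are \emph{jointly standard} if the vectors formed by their $(i,j)$ entries are i.i.d.\ Gaussian vectors. The matrices $Y_t=t^{-H}B(t)$ are jointly standard. Their correlation $\rho(t,t')\in[0,1]$ satisfies $2(1-\rho)(tt')^H=|t-t'|^{2H}-(t^H-t'^H)^2$. Hence
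\begin{equation}\label{tau}
\tau(t,t')^2:=1-\rho(t,t')^2\asymp|t-t'|^{2H},\qquad t,t'\in I.
\end{equation}

Given a standard $Y$, let $S=Y^*Y/n$, with eigenvalues $\lambda_1\le\dots\le\lambda_n$, and let $h(x)=\#\{i:\lambda_i\le x\}-nF(x)$. Writing $h_t$ when $Y=Y_t$, we have $D_n=\sup_{t\in I}\sup_x|h_t(x)|$. For nonreal $z$ put
\[
G=(S-z)^{-1},\quad V=YG,\quad s=\tfrac1n\Tr G,\quad w=1+zs=\tfrac1n\Tr SG,\quad u=w+\tfrac12(z-1-c).
\]
Let $m$ be the Stieltjes transform of $\mu$, let $\Delta=s-m$, and define $w_m,u_m$ by replacing $s$ with $m$. We use the conformal coordinate $z=z(\omega)=1+c+\sqrt c(\omega+1/\omega)$, $0<|\omega|<1$. The upper half-plane $\mathbb C^+$ corresponds to $\omega=|\omega|e^{-i\theta}$ with $\theta\in(0,\pi)$. Write $\eta=\Im z$, and let $f[z,z']$ be the divided difference of $f$. The Marchenko--Pastur equation gives
\begin{equation}\label{jou}
\begin{gathered}
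m=\frac{-\omega}{\sqrt c+\omega},\quad w_m=-\sqrt c\,\omega,\quad u_m=\frac{\sqrt c}2\Big(\frac1\omega-\omega\Big),\quad 4u_m^2=(z-a)(z-b),\quad \frac{dz}{2u_m}=-\frac{d\omega}\omega,\\
\eta=\sqrt c\,\frac{1-|\omega|^2}{|\omega|}\sin\theta,\quad \frac{\Im w_m}\eta=\frac{|\omega|^2}{1-|\omega|^2},\quad \frac{\Im u_m}{\eta}=\frac{1+|\omega|^2}{2(1-|\omega|^2)},\quad w_m[z,z']=\frac{\omega\omega'}{1-\omega\omega'}.
\end{gathered}
\end{equation}
For $z\in\mathbb C^+$ define
\[
\nu(z)=\frac{|u_m|}{\Im u_m}\lesssim1+\frac{1-|\omega|}{\sin\theta},\qquad \cN(z)=\frac{n\eta|u_m|}{|z|},\qquad \sigma(\omega)=\log\frac{|1-\omega^2|}{1-|\omega|^2}.
\]
In the strip $\cS=\{z\in\mathbb C^+:a\le\Re z\le b\}$ we have $\arg u_m\in[\pi/4,3\pi/4]$, so $\nu\le\sqrt2$. On vertical lines in $\cS$, the functions $|u_m|$, $\eta/|z|$ and $|z-a|/|z|$ are nondecreasing, and hence so is $\cN/\sqrt\eta$. If $z\in\cS$ and $\eta\le1$, then $|u_m|^2\lesssim|z|$, so $\cN\lesssim n\min(1-|\omega|,\sqrt\eta)$. Therefore
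\begin{equation}\label{micro}
z\in\cS,\ \eta\le1,\ \cN(z)\ge1\quad\Longrightarrow\quad \sigma(\omega)\le L+C,\quad \eta\gtrsim n^{-2}.
\end{equation}

Our main object is
\[
\Xi(z)=n\int\log(\lambda-z)\,\mu(d\lambda)-\sum_i\log(\lambda_i-z),\qquad \xi=\Im\Xi .
\]
The function $\xi$ is the Poisson integral of $\pi h$, so $|\xi|\le\pi\sup|h|\le\pi n$. Moreover $\Xi'=n\Delta$, and the gradient of $\Xi$ in $Y$ is $-2V/n$. We measure errors by
\[
\Lambda(z)=n\eta\sup_{|z'-z|\le\eta/4}|\Delta(z')|,
\]
and write $\xi(Y;z)$, $\Lambda(Y;z)$ when the matrix must be specified. We have $\langle V(z),V(z')\rangle=n^2w[z,z']$, and in particular $|V|^2=n^2\Im w/\eta$. By Cauchy's estimate and \eqref{jou},
\begin{equation}\label{basic}
\frac{|w-w_m|}\eta+|w'-w_m'|\lesssim\frac{\Lambda|z|}{n\eta^2},\qquad |\nabla\Xi|^2\lesssim\frac1{1-|\omega|}+\frac{\Lambda|z|}{n\eta^2},\qquad \frac{|z|}{n\eta^2}\asymp\frac1{(1-|\omega|)\cN}\ \text{ in }\cS .
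\end{equation}
Finally, let $\delta(U)=\langle Y,U\rangle-\operatorname{div}U$ be the Gaussian divergence. Differentiation of the resolvent gives $\operatorname{div}V=pns-nw'-n^2ws$, and $\langle Y,V\rangle=n^2w$. Hence
\begin{equation}\label{loop}
\frac1n\delta(V)=\frac nz(u^2-u_m^2)+w'=2nu_m\Delta+nz\Delta^2+w'.
\end{equation}

\subsection{A local law under tilted measures.}

Let $Y$ be standard, and let $\Phi$ be a bounded function of $Y$ and of other variables independent of $Y$. Let $\Q$ be the probability with density proportional to $e^\Phi$. The operators $\nabla$ and $\delta$ act on $Y$ only. All functions to which we apply them are smooth in $Y$, with derivatives having moments of all orders. Integration by parts gives
\begin{equation}\label{ibp}
\E_\Q[\delta(U)f]=\E_\Q\big[\langle U,\nabla f\rangle+f\langle U,\nabla\Phi\rangle\big].
\end{equation}

\begin{lemma}\label{Lmom}
If $R=\delta(U)+\mathsf e$, then under $\Q$,
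\[
\|R\|_q\lesssim\|\mathsf e\|_q+\big\||U||\nabla\Phi|\big\|_q+\sqrt q\,\big\||U||\nabla R|\big\|_{q/2}^{1/2}.
\]
\end{lemma}

\begin{proof}
Take $f=\bar R|R|^{q-2}$ in \eqref{ibp}. By H\"older's inequality,
\[
\|R\|_q^2\le\|R\|_q\big(\|\mathsf e\|_q+\||U||\nabla\Phi|\|_q\big)+(q-1)\||U||\nabla R|\|_{q/2}.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lloc}
Let $z\in\mathbb C^+$. Suppose that $\|\nabla\Phi\|_q\lesssim\sqrt{q/(1-|\omega(z)|)}$ under $\Q$ for all $q\ge2$. Then $\|\Lambda(z)\|_q\lesssim\nu(z)\sqrt q$ under $\Q$ for all $q\ge2$. In particular this holds under $\P$ for every $z\in\mathbb C^+$.
\end{lemma}

\begin{proof}
By \eqref{jou} the hypothesis implies $\|\nabla\Phi\|_q\lesssim(q|u_m|/\eta)^{1/2}$. On the disc of center $z$ and radius $\eta/2$, the quantities $|u_m|$ and $\Im u_m$ vary by bounded factors, the latter by Harnack's inequality. By Cauchy's formula it thus suffices to deduce $\|\Delta(z)\|_q\lesssim\nu\sqrt q/(n\eta)$ from this last bound on $\nabla\Phi$.

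Put $\vartheta=|z|/(n\eta)$ and $R=u^2-u_m^2$. By \eqref{loop}, $R=\delta(U)+\mathsf e$ with $U=zV/n^2$ and $\mathsf e=-zw'/n$. We have $0\le\Im w\le\Im u$, $|w'|\le\Im w/\eta$ and $\nabla u=-2zVG/n^2$. Therefore
\[
|\mathsf e|\le\vartheta|u|,\qquad |U|\le\vartheta\sqrt{\eta|u|},\qquad |U||\nabla R|\le4\vartheta^2|u|^2 .
\]
Lemma \ref{Lmom} gives $\|R\|_q\lesssim\sqrt q\,\vartheta(\|u\|_q+|u_m|)$. Since $\|u\|_q\le|u_m|+\|R\|_q^{1/2}$, we get $\|R\|_q\lesssim\sqrt q\,\vartheta|u_m|+q\vartheta^2$. Next, $|u+u_m|\ge\Im u_m$, so
\[
|u-u_m|\le\frac{|R|}{\Im u_m},\qquad |u-u_m|^2\le|R|+2|u_m||u-u_m|\le(1+2\nu)|R|.
\]
Use the first bound if $\sqrt q\,\vartheta\le|u_m|$, and the second otherwise. In both cases $\|u-u_m\|_q\lesssim\nu\sqrt q\,\vartheta$, and $u-u_m=z\Delta$.
\end{proof}

\begin{lemma}\label{Lreal}
If $\zeta=x+i\eta\in\cS$, then $|\pi h(x)-\xi(\zeta)|\lesssim\Lambda(\zeta)+\cN(\zeta)$.
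\end{lemma}

\begin{proof}
The difference is the centered linear statistic of the function
\[
\pi\mathbf 1_{\lambda\le x}+\Im\log(\lambda-\zeta)=-\Re\frac\eta{\lambda-\zeta}+O\Big(\Im\frac\eta{\lambda-\zeta}\Big).
\]
It is therefore $O(n\eta|\Delta|+n\eta\Im m)$. As $m=u_m/\zeta-\frac12+(c-1)/(2\zeta)$ and $c\ge1$, we have $\Im m\le|u_m|/|\zeta|$.
\end{proof}

We call $\zeta\in\cS$ \emph{admissible} if $\Im\zeta\le1$ and $\cN(\zeta)\ge L^9$.

\begin{lemma}\label{Ltilt}
Let $Y^\circ$ be standard, $\zeta$ admissible and $\beta$ in a fixed bounded interval. Let $\Q$ be the tilt by $\Phi=\beta\xi(Y^\circ;\zeta)$.
\begin{itemize}
\item[(i)] $\log\E e^\Phi=\frac12\beta^2\sigma(\omega(\zeta))+O(1)$, and $\Q(E)\le e^{CL^2}\P(E)^{1/2}$ for every event $E$.
\item[(ii)] Under $\Q$, the gradient in $Y^\circ$ satisfies $\|\nabla\Phi\|_q\lesssim\sqrt{q/(1-|\omega(\zeta)|)}$. If $Y,Y^\circ$ are jointly standard and $|\omega(z)|\ge|\omega(\zeta)|$, then $\|\Lambda(Y;z)\|_q\lesssim\nu(z)\sqrt q$.
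\item[(iii)] Let $Y,W$ be independent standard matrices, $\rho\in[0,1]$, $\tau^2=1-\rho^2$ and $Y^\phi=Y\cos\phi+W\sin\phi$. For Lipschitz $f$, under $\P$,
\[
\|f(\rho Y+\tau W)-f(Y)\|_q\lesssim\tau\sqrt q\sup_{0\le\phi\le\arccos\rho}\|\nabla f(Y^\phi)\|_{2q}.
\]
The same holds under $\Q$ if $Y,W,Y^\circ$ are jointly standard, $W$ is independent of $Y^\circ$, and $\tau^2\lesssim1-|\omega(\zeta)|$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $\zeta=x+i\eta$, so that $\Xi(\zeta)=-\int_\zeta^{x+i\infty}n\Delta\,dz$. For $\Im z\le n$ we use Lemma \ref{Lloc} and \eqref{micro}. For $\Im z\ge n$ we use $|\Delta|\lesssim(1+\Tr S/n)/(\Im z)^2$. This gives $\|\xi(\zeta)\|_q\lesssim L\sqrt q$ under $\P$ for $q\le n^2$, and for larger $q$ the bound follows from $|\xi|\le\pi n$. Hence $\|d\Q/d\P\|_{L^2(\P)}\le e^{CL^2}$, which proves the second claim in (i). It also shows that the $L^q(\Q)$ norm is at most a constant times the $L^{2\max(q,L^2)}(\P)$ norm. Thus, under $\Q$,
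\begin{equation}\label{crude}
\|\Lambda(Y^\circ;z)\|_q\lesssim\sqrt q+L,\qquad z\in\cS.
\end{equation}
Together with \eqref{basic}, this gives the bound on $\nabla\Phi$. If $Y$ has correlation $\rho$ with $Y^\circ$, then $Y^\circ-\rho Y$ is independent of $Y$, and the gradient of $\Phi$ in $Y$ is $\rho$ times its gradient in $Y^\circ$. Lemma \ref{Lloc} now gives (ii).

To finish (i), take $Y=Y^\circ$ and $f=1$ in \eqref{ibp}. Since $\nabla\Phi=\frac{i\beta}n(V(\zeta)-V(\bar\zeta))$, \eqref{loop} yields
\[
\E_\Q\,\Xi(\zeta)=-\int_\zeta^{x+i\infty}\E_\Q\Big[i\beta\big(w[z,\zeta]-w[z,\bar\zeta]\big)-w'(z)-nz\Delta^2\Big]\frac{dz}{2u_m(z)}.
\]
We drop $nz\Delta^2$ and replace $w$ by $w_m$. Let $z=x+iy$. By \eqref{crude} and \eqref{basic}, the terms $nz\Delta^2$ and $w'-w_m'$ cost at most $CL^2\int_\eta^\infty dy/(y\cN(z))\lesssim L^2/\cN(\zeta)$. The two divided differences of $w-w_m$ have $L^1(\Q)$ norm $O(L|\zeta|/(n\eta y))$. For the one at $\zeta$ and $y\le2\eta$, this follows by averaging the derivative. In the other cases it follows from the definition and $|z|/y\le|\zeta|/\eta$. As $\int_\eta^\infty dy/(y|u_m(z)|)\lesssim L/|u_m(\zeta)|$, they also cost $O(L^2/\cN(\zeta))$. By \eqref{jou} the remaining integral equals
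\[
i\beta\big(\log(1-\omega^2)-\log(1-|\omega|^2)\big)-\tfrac12\log(1-\omega^2),\qquad\omega=\omega(\zeta).
\]
Thus $\frac d{d\beta}\log\E e^\Phi=\E_\Q\,\xi(\zeta)=\beta\sigma(\omega)+O(1)$, and (i) follows by integration.

For (iii) we use the interpolation of Maurey and Pisier \cite{Pi}. The increment is the integral over $\phi\in[0,\arccos\rho]$ of $R=\langle\dot Y^\phi,\nabla f(Y^\phi)\rangle$, where $\dot Y^\phi$ is standard and independent of $Y^\phi$. Apply Lemma \ref{Lmom} in the variable $\dot Y^\phi$, with $U=\nabla f(Y^\phi)$, $\mathsf e=0$ and $\nabla R=U$. The correlation of $\dot Y^\phi$ with $Y^\circ$ is at most $\tau$ in absolute value. By (ii), the gradient of $\Phi$ in $\dot Y^\phi$ therefore has $L^{2q}(\Q)$ norm $O(\sqrt q)$. Hence $\|R\|_q\lesssim\sqrt q\|U\|_{2q}$.
\end{proof}

\begin{proposition}\label{Ptail}
Uniformly in $x\in[a,b]$ and $0\le y\le CL$,
\[
\P(\pi|h(x)|\ge y)\le\exp\big(-y^2/(2L)+L^{3/5}\big).
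\]
\end{proposition}

\begin{proof}
Choose $\zeta_1,\zeta$ above $x$ with $\cN(\zeta_1)=1$ and $\cN(\zeta)=L^9$. Then $\Im\zeta/\Im\zeta_1\le L^{18}$. Apply Lemma \ref{Lreal} at $\zeta_1$ and Lemma \ref{Lloc} on the segment $[\zeta_1,\zeta]$ to get $\|\pi h(x)-\xi(\zeta)\|_q\lesssim\ell\sqrt q$. So this difference is $O(\ell L^{0.55})$ outside probability $\exp(-L^{1.1})$. Conclude with the exponential Chebyshev inequality, Lemma \ref{Ltilt}(i) for $\beta=\pm y/L$, and \eqref{micro}.
\end{proof}

\subsection{Decorrelation at two times.}

\begin{lemma}\label{Ltwo}
Let $Y,W$ be independent standard matrices and $Y'=\rho Y+\tau W$, with $\rho\in[0,1]$ and $\tau^2=1-\rho^2$. Let $r\in[1/2,1)$ and $\theta,\theta'\in[\pi/3,2\pi/3]$. Put $z=z(re^{-i\theta})$, $z'=z(re^{\pm i\theta'})$ and $d=\tau^2+|\theta-\theta'|>0$. Write $\Lambda=\Lambda(Y;z)$ and $\Lambda'=\Lambda(Y';z(re^{-i\theta'}))$. Suppose that $\|\Lambda\|_q+\|\Lambda'\|_q+\|\nabla_W\Phi\|_q\lesssim\sqrt q$ under $\Q$ for all $q\ge 2$. Then $\Psi=n^{-2}\langle V(Y;z),V(Y';z')\rangle$ satisfies, under $\Q$,
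\[
\|\Psi\|_q\lesssim\frac1d+\frac{\sqrt q}{n\eta^2},\qquad 2\le q\lesssim(n\eta)^2,\quad \eta=\Im z\asymp1-r.
\]
\end{lemma}

\begin{proof}
Put $A=Y/\sqrt n$ and $A'=Y'/\sqrt n$. Let $G',\tilde s,\tilde w$ be the quantities attached to $(Y',z')$. Set $\Psi_0=n^{-1}\Tr GG'$ and $\Gamma=1+(\Lambda+\Lambda')/(n\eta)$, so that $\|\Gamma\|_{4q}\lesssim1$. The matrices $G$, $AG$, $AGA^*$ and their primed versions have operator norm $O(1/\eta)$. Also $|G|^2+|AG|^2+|G'|^2+|A'G'|^2\lesssim n\Gamma/\eta$. Hence $|\Psi|+|\Psi_0|\lesssim\Gamma/\eta$, which settles the case $d\le\eta$. Assume $d>\eta$.

Insert $A'=\rho A+\tau W/\sqrt n$ in the left factor $A'^*$ of $n^{-1}\Tr(GA'^*A'G')$, and in $\Psi=n^{-1}\Tr(GA^*A'G')$. This gives
\[
s+z'\Psi_0=\rho\Psi+\langle W,U_1\rangle,\qquad \Psi=\rho(\tilde s+z\Psi_0)+\langle W,U_2\rangle,
\]
with $U_1=\tau n^{-3/2}A'G'G$ and $U_2=\tau n^{-3/2}AGG'$. Differentiating in $W$, we find
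\[
\operatorname{div}U_1=\tau^2(c-\tilde w)\Psi_0-\frac{\tau^2}{n^2}\langle A'G',A'G'G\rangle,\qquad
\operatorname{div}U_2=-\tau^2\tilde s\,\Psi-\frac{\tau^2}{n^2}\langle A'G',AGG'\rangle .
\]
With $\delta$ acting on $W$, we obtain the system
\[
\big(z'-\tau^2(c-w_m(z'))\big)\Psi_0-\rho\Psi=\delta(U_1)+\mathsf e_1,\qquad
\big(1+\tau^2m(z')\big)\Psi-\rho z\Psi_0=\delta(U_2)+\mathsf e_2,
\]
where $|\mathsf e_i|\lesssim\Gamma+\tau^2\Gamma(1+\Lambda')/(n\eta^2)$. Let $\omega=\omega(z)$ and $\omega'=\omega(z')$. By \eqref{jou}, the determinant of the system is
\[
\mathcal D=\big(\rho^2\sqrt c+1/\omega'\big)\big(\sqrt c+\rho^2\omega'\big)-\rho^2z=\sqrt c\,(\omega-\rho^2\omega')\Big(\frac1{\omega\omega'}-\rho^2\Big).
\]
The factor involving the angle $\theta+\theta'$ has modulus $\gtrsim1$, and the other has modulus $\gtrsim d$. So $|\mathcal D|\gtrsim d$.

Eliminating $\Psi_0$ gives $\mathcal D\Psi=\delta(U)+\mathsf e$, where $U$ and $\mathsf e$ are combinations of the $U_i$ and of the $\mathsf e_i$ with bounded deterministic coefficients. We have $|U|\lesssim\tau\Gamma^{1/2}/(n\eta^{3/2})$. Moreover
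\[
\nabla_W\Psi=\tau n^{-3/2}\big(AGG'-A'G'GA^*A'G'-A'G'A'^*AGG'\big),\qquad\text{so}\quad|\nabla_W\Psi|\lesssim\frac{\tau\Gamma^{1/2}}{n\eta^{5/2}}.
\]
Lemma \ref{Lmom} yields
\[
|\mathcal D|\,\|\Psi\|_q\lesssim1+\frac{\sqrt q}{n\eta^2}\big(\tau^2+\tau\sqrt\eta+\tau|\mathcal D|^{1/2}\big).
\]
Since $\tau^2+\eta\lesssim d\lesssim|\mathcal D|$, the lemma follows.
\end{proof}

\section{Martingales along the characteristics.}

\subsection{An auxiliary time.}

Let $(\mathbf B_t(r))_{t\in I,\,0\le r\le1}$ be $p\times n$ matrices whose entries are independent centered Gaussian fields with covariance $\min(r,r')\rho(t,t')$. Only finitely many values of $t$ will be needed for each $n$. Let $(\cF_r)$ be the filtration generated in $r$, and put $Y_{t,r}=\mathbf B_t(r)/\sqrt r$. For each $r$, the process $(Y_{t,r})_{t\in I}$ has the law of $(Y_t)_{t\in I}$, and we identify $Y_{t,1}$ with $Y_t$.

Fix $t$ and $\omega=|\omega|e^{-i\theta}$ with $\frac12\le|\omega|\le1$. For $r|\omega|<1$ define
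\[
\xi_{t,\omega}(r)=\xi\big(Y_{t,r};z(r\omega)\big),\qquad
M_{t,\omega}(r)=-\frac2n\int_0^r\frac{\langle\Im V,d\mathbf B_t(\varrho)\rangle}{\sqrt\varrho},\qquad
\cE_{t,\omega}(r',r)=\int_{r'}^r\frac{(1+\Lambda^2)|z|}{n\eta^2}\,\frac{d\varrho}\varrho .
\]
The integrands are evaluated at $Y_{t,\varrho}$ and $z=z(\varrho\omega)$. We set $\xi_{t,\omega}(0)=0$, and omit the subscripts when no confusion can arise. For fixed $n$, the bracket $\langle M\rangle(r)$ is bounded.

\begin{lemma}\label{Lmart}
For $0\le r'\le r$,
\[
\xi(r)-\xi(r')=M(r)-M(r')+O(1+\cE(r',r)),\quad
\langle M\rangle(r)-\langle M\rangle(r')=\sigma(r\omega)-\sigma(r'\omega)+O(\cE(r',r)).
\]
Suppose further that $\sin\theta\gtrsim\exp(-L^{2/3})$, and put $n_\theta=n\sin^2\theta/|\sqrt c+e^{i\theta}|^2$, so that $n\sin^2\theta\lesssim n_\theta\le n$. If $1-r|\omega|\le\frac14\sin\theta$, then
\begin{equation}\label{geom}
z(r\omega)\in\cS,\qquad \cN(z(r\omega))\asymp n_\theta(1-r|\omega|).
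\end{equation}
For any $r$ with $n_\theta(1-r|\omega|)\gtrsim L^{10}$, we have $\P(\cE(0,r)>1)\le e^{-L^9}$.
\end{lemma}

\begin{proof}
We have $dY_{t,r}=d\mathbf B_t/\sqrt r-Y_{t,r}\,dr/(2r)$ and $\frac d{dr}z(r\omega)=-2u_m/r$. It\^o's formula and \eqref{loop} give
\[
d\Xi=-\frac2n\frac{\langle V,d\mathbf B_t\rangle}{\sqrt r}+\Big(\frac{\delta(V)}n-2nu_m\Delta\Big)\frac{dr}r=-\frac2n\frac{\langle V,d\mathbf B_t\rangle}{\sqrt r}+(nz\Delta^2+w')\frac{dr}r .
\]
Also $\Xi\to0$ in probability as $r\to0$, because $\eta\to\infty$. The bracket is given by
\begin{equation}\label{rate}
d\langle M\rangle=\frac4{n^2}|\Im V|^2\frac{dr}r=2\Big(\frac{\Im w}\eta-\Re w'\Big)\frac{dr}r .
\end{equation}
If $w$ is replaced by $w_m$, the right side becomes $d\sigma(r\omega)$. Moreover $\int_0^rw_m'\,d\varrho/\varrho=-\frac12\log(1-r^2\omega^2)$ has bounded imaginary part. The first two claims now follow from \eqref{basic}.

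If $1-r|\omega|\le\frac14\sin\theta$, then $(r|\omega|+1/(r|\omega|))|\cos\theta|\le2$, so $z(r\omega)\in\cS$. In this range $|u_m|\asymp\sin\theta$ and $\eta\asymp(1-r|\omega|)\sin\theta$. The factorization $z(\omega)=(\sqrt c+\omega)(\sqrt c+1/\omega)$ gives $|z|\asymp|\sqrt c+e^{i\theta}|^2$. This proves \eqref{geom}.

By Lemma \ref{Lloc}, \eqref{basic} and \eqref{geom}, the values of $\varrho$ in this range contribute $O(q/(n_\theta(1-r|\omega|)))$ to $\|\cE(0,r)\|_q$. For the other values, $\nu\lesssim1/\sin\theta$ and $|z|/(n\eta^2\varrho)\lesssim1/(n\sin^4\theta)$, so they contribute $O(qn^{-1/2})$. Take $q=L^9$.
\end{proof}

\subsection{The maximum of a logarithmically correlated family of martingales.}

Let $\cW$ be a standard Brownian motion and $x,x'>0$. By reflection, the density of $\cW(T)$ at $x-x'$, on the event that $\cW<x$ on $[0,T]$, is
\begin{equation}\label{ballot}
(2\pi T)^{-1/2}e^{-(x-x')^2/(2T)}\big(1-e^{-2xx'/T}\big)\lesssim xx'T^{-3/2}.
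\end{equation}

\begin{proposition}\label{Pmax}
Fix $C_0>0$. Let $T$ be an integer and $\varepsilon=(\log T)^{-3}$. Let $\cV$ be a finite set with a symmetric function $d\ge0$ that vanishes exactly on the diagonal. Assume that
\[
\#\cV\ge e^{\kappa T}/C_0,\qquad \#\{v':d(v,v')\le e^{-k}\}\le C_0e^{\kappa(T-k)}\quad(v\in\cV,\ 0\le k\le T).
\]
Let $(M_v(k))_{0\le k\le T}$, $v\in\cV$, be continuous martingales starting from $0$, with $d\langle M_v,M_{v'}\rangle=\Sigma_{vv'}\,dk$. Let $\mathcal G$ be the event that, for all $v$ and all $v'\ne v$,
\begin{equation}\label{hyp}
\int_0^T\big(|\Sigma_{vv}-1|-C_0e^{-k}\big)_+dk\le\varepsilon,\qquad \int_0^T\Big(|\Sigma_{vv'}|-\frac{C_0e^{-k}}{d(v,v')}\Big)_+dk\le\varepsilon .
\end{equation}
Then, for a constant $C$ and uniformly over such families, as $T\to\infty$,
\[
\P\Big(\mathcal G,\ \max_vM_v(T)<\gamma T-\frac3{2\gamma}\log T-C\log\log T\Big)\to0 .
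\]
\end{proposition}

\begin{proof}
Stop when one of the running integrals in \eqref{hyp} reaches $2\varepsilon$, and continue with independent Brownian motions. We may then assume that \eqref{hyp} always holds, with $2\varepsilon$ in place of $\varepsilon$. Put
\[
J_0=\lceil3\log\log T\rceil,\quad J=\lceil20\log\log T\rceil,\quad J_1=(\log T)^7,\quad T_j=T-j,\quad \alpha=\Big(2\kappa-\frac{3\log T_J}{T_J}\Big)^{1/2}.
\]
Let $j(v,v')$ be the integer of $[J,T]$ closest to $\lceil\log(1/d(v,v'))\rceil+J_0$, with $j(v,v)=T$. Then
\[
\int_J^T|\Sigma_{vv}-1|\,dk+\int_{j(v,v')}^T|\Sigma_{vv'}|\,dk\lesssim\varepsilon.
\]

We use the following approximation. Suppose that a martingale in $\mathbb R$ or $\mathbb R^2$ has bracket density $\Sigma$ with $\int\|\Sigma-\mathrm{Id}\|\,dk\lesssim\varepsilon$. After enlarging the space, it equals $\int\Sigma^{1/2}d\cW$ for a Brownian motion $\cW$ of the filtration. Its difference with $\cW$ has bracket $O(\varepsilon)$, because $|\sqrt x-1|^2\le|x-1|$. So it stays within $\varepsilon^{1/4}$ of $\cW$, outside probability $C\exp(-\varepsilon^{-1/2}/C)=O(T^{-100})$.

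Since $\E M_v(J)^2\le J+C$, the set $\cV'=\{v:M_v(J)\ge-J\}$ contains half of $\cV$ with probability tending to one. From now on we condition on the past up to time $J$, and assume that this holds. Let $\hat M_v(k)=M_v(k)-M_v(J)-\alpha(k-J)$. Let $A_v$ be the event that
\[
\hat M_v\le1\text{ on }[J,T],\quad \hat M_v(T)\in[-1,0],\quad \hat M_v(k)\le-10\log T\ \text{ for all integers }k\in[J+J_1,T-J_1].
\]
We have $\alpha T_J=\gamma T_J-\frac3{2\gamma}\log T_J+o(1)$. It therefore suffices to show that some $A_v$ with $v\in\cV'$ occurs.

\emph{First moment.} Change measure with the stochastic exponential of $\alpha(M_v-M_v(J))$. Under the new measure $\hat M_v$ is a martingale plus a term $O(\varepsilon)$, so the approximation applies. We claim that
\[
\P(A_v)=(1+o(1))\,\Pi,\qquad \Pi:=e^{-\alpha^2T_J/2}\,\E\big[e^{-\alpha\cW(T_J)};\ \cW\le1\text{ on }[0,T_J],\ \cW(T_J)\in[-1,0]\big].
\]
By \eqref{ballot}, the last expectation is of order $T^{-3/2}$, so $\Pi\asymp e^{-\kappa T_J}$. It changes by a factor $1+o(1)$ if the levels $1,0,-1$ are moved by $o(1)$. Finally, the paths that satisfy the first two conditions and violate the third have probability at most
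\[
C\sum_{J_1\le k\le T_J-J_1}\frac{(\log T)^3}{k^{3/2}(T_J-k)^{3/2}}+O(T^{-100})=o(T^{-3/2})
\]
under the new measure. This proves the claim.

\emph{Second moment.} Let $j=j(v,v')$. Change measure with the stochastic exponential of $\alpha$ times the sum of the increments of $M_v$ on $[J,T]$ and of $M_{v'}$ on $[j,T]$. Then
\[
\P(A_v\cap A_{v'})=(1+o(1))\,e^{-\alpha^2(T_J+T_j)/2}\,\tilde\E\big[e^{-\alpha\hat M_v(T)-\alpha(\hat M_{v'}(T)-\hat M_{v'}(j))};\ A_v\cap A_{v'}\big].
\]
Under the new measure, $\hat M_v$ and the increments of $\hat M_{v'}$ after time $j$ are uniformly within $o(1)$ of two independent Brownian motions, outside probability $O(T^{-100})$. If $j=J$, this gives $\P(A_v\cap A_{v'})\le(1+o(1))\Pi^2$.

If $j>J$, put $x=1-\hat M_{v'}(j)$. On $A_{v'}$ we have $x\ge0$, and the increment after time $j$ stays below $x$ and ends in $[x-2,x-1]$. Condition on the past up to time $j$ and use \eqref{ballot} to get
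\[
\P(A_v\cap A_{v'})\lesssim\Pi\,e^{-\alpha^2T_j/2}\Big((1+T_j)^{-3/2}\sup_x\,(1+x)e^{-\alpha x}+T^{-90}\Big).
\]
The supremum is over $x\ge0$, and over $x\ge10\log T$ when $j\in[J+J_1,T-J_1]$. By convexity $T_J^{T_j/T_J}\le1+T_j$, so $e^{-\alpha^2T_j/2}\le e^{-\kappa T_j}(1+T_j)^{3/2}$. The probability is thus $O(\Pi e^{-\kappa T_j})$, with an additional factor $T^{-5}$ when $j\in[J+J_1,T-J_1]$. Given $v$ and $j>J$, there are $O(e^{\kappa(T_j+J_0)})$ choices of $v'$. Hence $Z=\sum_{v\in\cV'}\mathbf 1_{A_v}$ satisfies
\[
\E Z^2\le(1+o(1))(\E Z)^2+Ce^{\kappa J_0}J_1\,\E Z,\qquad \E Z\gtrsim e^{\kappa J}.
\]
As $e^{\kappa(J_0-J)}J_1\to0$, Chebyshev's inequality gives $\P(Z>0)\to1$.
\end{proof}

\section{Rate in the functional limit for the fractional Wishart process.}

Throughout this section $r_k=(1-e^{-k})^{1/2}$.

\subsection{The upper bound.}

\begin{proposition}\label{Pup}
Let $y=\gamma L-\frac3{2\gamma}\ell+K\sqrt\ell$. If $K$ is large enough, then $\P(\pi D_n>y+C)\to0$.
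\end{proposition}

\begin{proof}
We treat positive deviations of $h_t$. Negative ones are handled in the same way, with $-h,-\xi,-M$. The constants below do not depend on $K$.

\emph{Step 1: discretization.} Let $Z_i(t)=i-nF(\lambda_i(Y_t))$, so that $\sup_xh_t(x)=\max_iZ_i(t)+O(1)$. The singular value $\sqrt{\lambda_i}$ is $n^{-1/2}$-Lipschitz in $Y$, and $x\mapsto F(x^2)$ is Lipschitz. Hence $Z_i$ is $C\sqrt n$-Lipschitz in $Y$. By \eqref{tau} there are finite sets $I_2\subset I_1\subset I$, with meshes $\tau^2\lesssim1/(n\ell^2)$ and $\tau^2\lesssim1/(nL^3)$ respectively, such that
\[
\#I_2\lesssim(n\ell^2)^{\kappa-1},\qquad\#I_1\lesssim(nL^3)^{\kappa-1}.
\]
Lemma \ref{Ltilt}(iii) gives $\|Z_i(t)-Z_i(t')\|_q\lesssim\sqrt{qn}\,|t-t'|^H$. By Dudley's chaining bound, the oscillation of $Z_i$ on a cell of $I_1$ has $L^q$ norm $O(\sqrt q\,L^{-3/2})$. All these oscillations are thus at most $1$, outside probability $n^Ce^{-L^2}$.

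For $0\le j\le n$ let $x_j=1+c+2\sqrt c\cos\theta_j$ be the point of $[a,b]$ with $nF(x_j)=j$. The measure $\mu$ has bounded density in the variable $\theta$. So for any $\Theta$ there are $O(n\Theta+1)$ indices with $\sin\theta_j\le\Theta$. If $\pi Z_i(t)\ge y$, then the event
\[
A_{t,j}=\{\pi h_t(x_j)\ge y-\pi\}
\]
occurs for $j=\lceil i-y/\pi\rceil$. For these $i,j$ and $t\in I_1$, let $O_{t,j}=\{|Z_i(t)-Z_i(t')|>1\}$, where $t'$ is a point of $I_2$ closest to $t$. It suffices to show that, with probability tending to one, none of the following events occurs:
\begin{itemize}
\item[(a)] $A_{t,j}$, with $t\in I_1$ and $\sin\theta_j<L^{-3\kappa}$;
\item[(b)] $A_{t,j}\cap O_{t,j}$, with $t\in I_1$ and $\sin\theta_j\ge L^{-3\kappa}$;
\item[(c)] $A_{t,j}$, with $t\in I_2$ and $\sin\theta_j\ge L^{-3\kappa}$.
\end{itemize}
Proposition \ref{Ptail} gives $\P(A_{t,j})\le n^{-\kappa}\exp(2L^{3/5})$. This disposes of the indices with $\sin\theta_j<\exp(-L^{2/3})$, which we exclude from now on.

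\emph{Step 2: the finest scales.} Choose $\zeta_j$ above $x_j$ with $\cN(\zeta_j)=K_1\sqrt\ell$, where $K_1$ is a large constant. Let $\omega=\omega_j=\omega(\zeta_j)=|\omega|e^{-i\theta}$. Above $x_j$ we have $|u_m|\ge\sin\theta_j$. Hence $\Im\zeta_j\lesssim K_1\sqrt\ell/(n\sin\theta_j)$ and, by \eqref{jou}, $\omega=e^{-i\theta_j}+O(n^{-1/2})$. So Lemma \ref{Lmart} applies, and $n_\theta(1-|\omega|)\asymp K_1\sqrt\ell$. Put $r_*=1-L^{10}/n_\theta$. The point $z(r_*\omega)$ is admissible. Let $\Q$ be the tilt by $\gamma\xi_{t,\omega}(r_*)$. Its density is $\cF_{r_*}$-measurable, so $M$ remains a $\Q$-martingale after $r_*$.

Set $R=\pi h_t(x_j)-\xi(r_*)$, $\tilde M=M(1)-M(r_*)$ and $\sigma_1=\sigma(\omega)-\sigma(r_*\omega)=O(\ell)$. By Lemmas \ref{Lreal} and \ref{Lmart},
\[
R=\tilde M+O\big(K_1\sqrt\ell+\Lambda(\zeta_j)+\cE(r_*,1)\big),\qquad \langle\tilde M\rangle=\sigma_1+O(\cE(r_*,1)).
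\]
By Lemma \ref{Ltilt}(ii), the variables $\Lambda$ along the characteristic after $r_*$ are uniformly sub-Gaussian under $\Q$. By \eqref{basic} and \eqref{geom}, $\cE(r_*,1)$ is at most $C/(K_1\sqrt\ell)$ times a deterministic average of the variables $1+\Lambda^2$. Jensen's inequality therefore gives $\E_\Q\exp(C\sqrt\ell\,\cE(r_*,1))\le2$, for any prescribed $C$, once $K_1$ is large enough. Also $\E_\Q\exp(C\sqrt\ell\,\Lambda(\zeta_j))\le e^{C'\ell}$.

Let $\mathsf p=1+\ell^{-1/2}$ and $\beta\in\{\gamma,2\gamma\}$, and write
\[
e^{\beta R}=\Big(e^{\mathsf p\beta\tilde M-\mathsf p^2\beta^2\langle\tilde M\rangle/2}\Big)^{1/\mathsf p}\,e^{\mathsf p\beta^2\langle\tilde M\rangle/2+\beta(R-\tilde M)}.
\]
H\"older's inequality with exponents $\mathsf p$ and $1+\sqrt\ell$ gives
\begin{equation}\label{fine}
\E_\Q[e^{\beta R};E]\le e^{\beta^2\sigma_1/2+C\sqrt\ell}\,\Q(E)^{1/\mathsf p},\qquad E\in\cF_{r_*}.
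\end{equation}
For any event $E$ we have $\P(A_{t,j}\cap E)\le e^{-\gamma(y-\pi)}\,\E e^{\gamma\xi(r_*)}\,\E_\Q[e^{\gamma R};E]$. By Lemma \ref{Ltilt}(i) and $\sigma(\omega)\le L+C$, we obtain
\begin{align}
\P(A_{t,j}\cap E)&\le n^{-\kappa}L^{3/2}e^{(C-\gamma K)\sqrt\ell}\,\Q(E)^{1/\mathsf p}&&\text{for }E\in\cF_{r_*},\label{one}\\
\P(A_{t,j}\cap E)&\le n^{-\kappa}L^{C}\,\Q(E)^{1/2}&&\text{for every }E.\label{two}
\end{align}
The second bound uses the Cauchy--Schwarz inequality and \eqref{fine} with $\beta=2\gamma$.

By \eqref{one}, the remaining events in (a) have total probability $O(L^{-3\kappa}L^{3(\kappa-1)}L^2)=o(1)$. Lemma \ref{Ltilt}(iii) gives $\|Z_i(t)-Z_i(t')\|_q\lesssim\sqrt q/\ell$ under $\Q$. Thus $\Q(O_{t,j})\le\exp(-\ell^{3/2})$, and \eqref{two} disposes of (b). Finally, on $A_{t,j}\cap\{\xi(r_*)<\gamma L-K_2\ell\}$ we have $R\ge(K_2-2)\ell$. By \eqref{fine} this has $\Q$-probability at most $L^{C-\gamma K_2}$. In view of \eqref{two}, for a large constant $K_2$ we may restrict the events in (c) to
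\begin{equation}\label{end}
\xi_{t,\omega_j}(r_*)\ge\gamma L-K_2\ell .
\end{equation}

\emph{Step 3: a barrier.} We claim that for a large constant $K_3$, with probability tending to one, all pairs $(t,j)$ in (c) satisfy
\begin{equation}\label{bar}
\xi_{t,\omega_j}(r_k)\le\gamma k+K_3\ell\qquad\text{for all integers }k\ge1\text{ with }r_k\le r_* .
\end{equation}
Fix $k$. For the relevant pairs $1-r_k|\omega_j|\asymp e^{-k}$. At $z(r_k\omega_j)$ we have $\eta\gtrsim e^{-k}L^{-3\kappa}$ and $\nu\lesssim L^{3\kappa}$. Choose $e^{\kappa k}L^C$ or fewer of these pairs, so that every pair is within $e^{-k}L^{-6\kappa-3}$ of a chosen one for the distance $|\omega_j-\omega_{j'}|+\tau(t,t')^2$.

We compare a pair with its chosen neighbor in $L^q$, $q=L^2$. Changing $\omega_j$ changes $\xi$ by at most $\Lambda|z-z'|/\eta$, which has norm $O(L^{-1})$ by Lemma \ref{Lloc}. By \eqref{basic}, $\|\nabla\xi\|_{2q}\lesssim e^{k/2}$, so by Lemma \ref{Ltilt}(iii) changing $t$ also costs $O(L^{-1})$. All these differences are therefore at most $1$, outside probability $n^Ce^{-L^2}$.

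For a chosen pair, Lemma \ref{Lmart} allows us to assume $\cE(0,r_k)\le1$. Then $\langle M\rangle(r_k)\le k+C$, and $\xi(r_k)>\gamma k+K_3\ell-1$ implies
\[
\gamma M(r_k)-\tfrac12\gamma^2\langle M\rangle(r_k)\ge\kappa k+\gamma K_3\ell-C .
\]
This has probability $O(e^{-\kappa k}L^{-\gamma K_3})$. Summing over the chosen pairs and over $k\le L$ proves the claim.

\emph{Step 4: conclusion.} Fix a pair in (c), and let $E\in\cF_{r_*}$ be the event that it satisfies \eqref{end} and \eqref{bar}. By Lemmas \ref{Ltilt}(i) and \ref{Lmart}, $\Q(\cE(0,r_*)>1)\le e^{-L^2}$. On $\{\cE(0,r_*)\le1\}$ the same lemmas give
\[
\frac{d\Q}{d\P}\lesssim\exp\big(\gamma M(r_*)-\tfrac12\gamma^2\langle M\rangle(r_*)\big).
\]
Under the probability with the density on the right, Girsanov's theorem and a time change give $M-\gamma\langle M\rangle=\cW(\langle M\rangle)$ for a Brownian motion $\cW$.

Since $\sin\theta\gtrsim L^{-3\kappa}$, we have $\sigma(r_k\omega)=k+O(\ell)$ and $\sigma_*:=\sigma(r_*\omega)=L+O(\ell)$. On $\{\cE(0,r_*)\le1\}$, the times $0,\langle M\rangle(r_1),\langle M\rangle(r_2),\dots,\langle M\rangle(r_*)=\sigma_*+O(1)$ have bounded gaps. If $E$ also holds, then $\cW\le C\ell$ at the times $\langle M\rangle(r_k)$, and $\cW\ge-C\ell$ at the final time. Outside probability $L^{-10}$, the oscillation of $\cW$ on every unit subinterval of $[0,2L]$ is at most $\ell$. Then $\cW\le C\ell$ on $[0,\sigma_*]$ and $\cW(\sigma_*)\ge-C\ell$. By \eqref{ballot},
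\[
\Q(E)\lesssim\ell^3L^{-3/2},\qquad\text{so}\qquad\Q(E)^{1/\mathsf p}\le L^{-3/2}e^{C\sqrt\ell}.
\]
Summing \eqref{one} over the $O(n^\kappa\ell^{2\kappa})$ pairs in (c) gives at most $e^{(C-\gamma K)\sqrt\ell}$. This tends to zero if $K$ is large.
\end{proof}

\subsection{The lower bound.}

\begin{proposition}\label{Plow}
With probability tending to one, $\pi D_n\ge\gamma L-\frac3{2\gamma}\ell-C\sqrt\ell$.
\end{proposition}

\begin{proof}
For $v=(t,\theta)\in I\times[\pi/3,2\pi/3]$ and $\omega=e^{-i\theta}$, write $\xi_v(k)=\xi_{t,\omega}(r_k)$ and $M_v(k)=M_{t,\omega}(r_k)$. Put
\[
d(v,v')=|\theta-\theta'|+|t-t'|^{2H},\qquad k_0=\lfloor L-10\ell\rfloor,\qquad k_1=\lfloor L-3\log\ell\rfloor .
\]
We have $\xi\le\pi\sup|h|$, and $(Y_{t,r_{k_1}})_{t\in I}$ has the law of $(Y_t)_{t\in I}$. It therefore suffices to bound $\sup_v\xi_v(k_1)$ from below. We apply Proposition \ref{Pmax} twice, on $[0,k_0]$ and on $[k_0,k_1]$.

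\emph{Step 1: the brackets.} Let $\Sigma_{vv'}$ be the bracket densities in the time $k$, and note that $dr/r=e^{-k}dk/(2r_k^2)$. From \eqref{rate}, \eqref{jou} and \eqref{basic},
\[
\Sigma_{vv}=1+O(e^{-k})+O\Big(\frac{\Lambda e^k}{nr_k}\Big),\qquad
\Sigma_{vv'}=\frac{2e^{-k}\rho(t,t')}{n^2r_k^2}\,\langle\Im V,\Im V'\rangle ,
\]
where $V,V'$ are the matrices attached to $v,v'$. For $k\le1$ we use $2|\Sigma_{vv'}|\le\Sigma_{vv}+\Sigma_{v'v'}$. For $k\ge1$ we write $\Im V=(V(z)-V(\bar z))/(2i)$ and use Lemma \ref{Ltwo}. Under any measure satisfying the hypotheses of that lemma, for $q\le(ne^{-k})^2$ and a large constant $C_0$, we get
\[
\big(|\Sigma_{vv}-1|-C_0e^{-k}\big)_++\Big(|\Sigma_{vv'}|-\frac{C_0e^{-k}}{d(v,v')}\Big)_+\lesssim\frac{\sqrt q\,e^k}{nr_k}
\]
outside probability $Ce^{-q}$. The left side has $L^2$ norm $O(1+e^k/(nr_k))$, and $1/r_k$ is integrable at $0$. So on an interval of levels ending at $k'\le k_1$, the exceptional events contribute $O(Le^{-q/2})$ to the expectation of its integral. By Markov's inequality, for $q\le(ne^{-k'})^2$, this integral is
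\begin{equation}\label{int}
O\big(\sqrt q\,e^{k'}/n+Le^{-q/4}\big)\qquad\text{outside probability }e^{-q/4}.
\end{equation}

\emph{Step 2: the coarse scales.} Let $\cV$ be the product grid in $[t_1,(t_1+t_2)/2]\times[\pi/3,\pi/2]$ with steps $e^{-k_0/(2H)}$ and $e^{-k_0}$. Here and below the time direction is absent if $t_1=t_2$. This grid satisfies the counting assumptions of Proposition \ref{Pmax} with $T=k_0$. We use \eqref{int} under $\P$, with $k'=k_0$ and $q=L^2$. A union bound shows that \eqref{hyp} holds for all pairs with probability tending to one. By Lemma \ref{Lmart}, also $\xi_v(k_0)=M_v(k_0)+O(1)$ for all $v\in\cV$ with probability tending to one. Hence a maximizer $v^*$ of $\xi_v(k_0)$, which we choose $\cF_{r_{k_0}}$-measurable, satisfies
\begin{equation}\label{coarse}
\xi_{v^*}(k_0)\ge\gamma k_0-\frac3{2\gamma}\ell-C\log\ell\ge\gamma k_0-2\ell
\end{equation}
with probability tending to one.

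\emph{Step 3: the neighborhoods of high points.} For $v=(t_0,\theta_0)\in\cV$, let $\cV(v)$ be the product grid in $v+[0,e^{-k_0/(2H)}]\times[0,e^{-k_0}]$ with steps $e^{-k_1/(2H)}$ and $e^{-k_1}$. It has $O(L^{10\kappa})$ points. With the distance $e^{k_0}d$, it satisfies the counting assumptions for $T=k_1-k_0\asymp\ell$. Call $v$ \emph{good} if the following conditions hold:
\begin{itemize}
\item[(G1)] $|\xi_{v'}(k_0)-\xi_v(k_0)|\le K_4\sqrt\ell$ for all $v'\in\cV(v)$;
\item[(G2)] the error $\cE(r_{k_0},r_{k_1})$ is at most $1$ for all $v'\in\cV(v)$;
\item[(G3)] the martingales $M_{v'}(k_0+\cdot)-M_{v'}(k_0)$, $v'\in\cV(v)$, satisfy \eqref{hyp} on $[0,T]$ for the distance $e^{k_0}d$.
\end{itemize}
Let $\Q_v$ be the tilt by $\gamma\xi_v(k_0)$, whose spectral parameter is admissible. We claim that
\begin{equation}\label{good}
\Q_v(v\text{ is not good})\lesssim L^{-2\gamma-1}
\end{equation}
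if the constant $K_4$ is large. By Lemma \ref{Ltilt}(ii), all the variables $\Lambda$ at levels $k\ge k_0$ satisfy $\|\Lambda\|_q\lesssim\sqrt q$ under $\Q_v$.

For (G1), first change $t_0$ to $t'$. By Lemma \ref{Ltilt}(iii) and \eqref{basic}, this costs $O(\sqrt q)$ in $L^q(\Q_v)$ for $q\le L$. Then change $\theta_0$ to $\theta'$. This costs at most $\int\Lambda|dz|/\eta$, which is again $O(\sqrt q)$ in $L^q(\Q_v)$. Take for $q$ a large multiple of $\ell$, and use a union bound.

For (G2), we have $\|\cE(r_{k_0},r_{k_1})\|_q\lesssim q/\ell^3$, and we take $q=\ell^2$.

For (G3), consider two distinct times $t,t'$ of $\cV(v)$ and $r\ge r_{k_0}$. Write $Y_{t',r}=\rho Y_{t,r}+\tau W$. Since $W$ is independent of $Y_{t,r}$, its correlation with $Y_{t_0,r}$ is at most $\tau(t,t_0)\lesssim e^{-k_0/2}$ in absolute value. The same then holds for its correlation with $Y_{t_0,r_{k_0}}$. Lemma \ref{Ltilt}(ii) gives $\|\nabla_W\Phi\|_q\lesssim\sqrt q$, so Lemma \ref{Ltwo} applies under $\Q_v$. For equal times we take $W$ independent of everything else. Now use \eqref{int} with $k'=k_1$ and $q=\ell^2$. The integrals in \eqref{hyp} are $O(\ell^{-2})=o((\log T)^{-3})$, outside probability $L^Ce^{-\ell^2/4}$. This proves \eqref{good}.

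By Lemma \ref{Ltilt}(i), $\E e^{\gamma\xi_v(k_0)}\asymp e^{\kappa k_0}$. Since $\#\cV\lesssim e^{\kappa k_0}$ and $\gamma^2=2\kappa$, \eqref{good} gives
\[
\sum_{v\in\cV}\P\big(\xi_v(k_0)\ge\gamma k_0-2\ell,\ v\text{ is not good}\big)\lesssim e^{\kappa k_0}\,e^{-\gamma^2k_0}L^{2\gamma}\,e^{\kappa k_0}\,L^{-2\gamma-1}=L^{-1}.
\]
Together with \eqref{coarse}, this shows that $v^*$ is good with probability tending to one.

\emph{Step 4: the fine scales.} As $v^*$ is $\cF_{r_{k_0}}$-measurable, the increments after $k_0$ indexed by $\cV(v^*)$ are martingales under $\P$. By (G3) and Proposition \ref{Pmax}, with probability tending to one some $v'\in\cV(v^*)$ satisfies
\[
M_{v'}(k_1)-M_{v'}(k_0)\ge\gamma(k_1-k_0)-C\log\ell .
\]
Combining this with (G1), (G2), Lemma \ref{Lmart} and \eqref{coarse}, we obtain $\xi_{v'}(k_1)\ge\gamma k_1-\frac3{2\gamma}\ell-C\sqrt\ell$. Since $k_1=L+O(\log\ell)$, the proof is complete.
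\end{proof}

\subsection{Proofs of the main results.}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Propositions \ref{Pup} and \ref{Plow}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
Fix $y_0>0$. The reduction to $t\in I_1$ and to the points $x_j$ in Step 1 of Proposition \ref{Pup}, together with Proposition \ref{Ptail}, gives
\[
\P(\pi D_n\ge y_0L)\le n^{\kappa-y_0^2/2+o(1)}.
\]
This is summable when $y_0^2>2\kappa+2$, and (i) follows from the Borel--Cantelli lemma.

For (ii), fix $\epsilon>0$. Since $\mu_0^{(n)}\to\delta_0$, the matrix $n^{-1/2}N(0)$ is the sum of a matrix of operator norm at most $\epsilon$ and a matrix of rank $o(n)$. By Weyl's inequalities, the singular value distributions of $n^{-1/2}N(t)$ and $n^{-1/2}B(t)$ are within L\'evy distance $\epsilon+o(1)$, uniformly in $t$. As $\epsilon$ is arbitrary, we may assume $N(0)=0$.

On any interval $[\epsilon,T]$, almost sure uniform convergence follows from (i) and from $\mu_{p/n}\to\mu_c$. On $[0,\epsilon]$,
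\[
\sup_{t\le\epsilon}\int x\,\mu^{(n)}_t(dx)\le\frac1{n^2}\sum_{i,j}\sup_{t\le\epsilon}b_{ij}(t)^2\longrightarrow c\,\epsilon^{2H}\,\E\sup_{t\le1}b_{11}(t)^2 .
\]
The convergence is almost sure, because the middle term has variance $O(n^{-2})$. The measure $\mu_{c,H}(t)$ has mean $ct^{2H}$. So both families are uniformly close to $\delta_0$ on $[0,\epsilon]$ when $\epsilon$ is small, and (ii) follows.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} uses only the continuity of $t\mapsto Y_t$, the inequality $\rho\ge0$ and \eqref{tau}. It therefore applies, with the corresponding dilation of $\mu_{p/n}$, to entries given by any continuous centered Gaussian process with positive variance on $I$ and these properties. By analogy with \cite{FHK,CMN}, we expect that the error $O(\sqrt{\log\log n})$ can be replaced by a tight sequence of random variables. We do not prove this, nor do we claim that the constant in Theorem \ref{as}(i) is attained.
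\end{remark}

\end{document}
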